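# Parametrized Black Hole Ringdown at High Overtones: Uniform Asymptotics and Radius of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how high Schwarzschild overtones respond to a term $\alpha_j f(r_H/r)^j$ in the Regge–Wheeler or Zerilli potential. We derive a closed formula for the coefficient $e_j$ of the parametrized ringdown formalism, valid when $j$ and the overtone number $n$ are both large, in any proportion. It fixes the constant in the known large-$j$ power law and shows that this law requires $j\gg n^2$. We then sum the expansion in $\alpha_j$ to all orders and find its asymptotic radius of convergence. The radius is smaller than the existing validity estimate by a factor at least of order $n$. For deformations with infinitely many terms, the linear shift can grow exponentially with $n$, and we determine the rate.

## I. Introduction

The ringdown of a black hole merger is described by quasinormal modes (QNMs), labelled at each multipole $\ell$ by an overtone number $n$. Overtones improve fits to the early ringdown [1], and they react strongly to small changes of the wave equation [2,3]. A test of gravity that uses them needs to know how large this reaction is and when perturbation theory can compute it.

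The parametrized QNM formalism of Cardoso et al. [4] expands a deformation of the potential in powers $r^{-j}$ and assigns a linear frequency shift $e_j$ to each power. Hirano, Kimura, Yamaguchi and Zhang [5] computed the odd-parity $e_j$ up to $n=10$ and found that they grow with the overtone. They explained this through the law
$$e_j\simeq C\,j^{\,2ir_H\omega_{\rm Sch}-1},$$
first estimated in [4], which they derived from Kimura's recursion relation [6]. This law holds at fixed $n$ and leaves $C$ undetermined. It therefore does not give the dependence on $n$. Reference [5] also proposed that the linear approximation is good when $\sum_j|\alpha_je_j|\ll|\omega_{\rm Sch}|$.

Miyachi, Namba, Omiya and Oshita [7] treated another limit, $n\to\infty$ at fixed $j$ and fixed coupling. Their exact WKB analysis gives ${\rm Re}\,\omega\propto n^{1/5}$ for $j=4$, and they argue for $n^{(j-3)/(j+1)}$ in general. Nonlinear migration and exceptional points have been studied for localized bumps [8–11]. In other backgrounds, high overtones have been related to the geometry near the singularity [12,13].

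In this paper we treat the joint limit of large $j$ and large $n$, for both parities and to all orders in the coupling. To our knowledge neither $e_j$ nor the radius of convergence was known in this regime. The method builds on the monodromy argument of Motl and Neitzke [14] and on the Liouville–Green error bounds of Olver [15].

Section II sets up an exact mode condition. Section III states the results and Sec. IV derives them. Section V contains applications, and Sec. VI a summary. Two asymptotic evaluations are given in the appendices.

## II. Parametrized QNM formalism and an exact mode condition

We set $r_H=1$, fix $\ell\ge2$, and write $f=1-1/r$ and $r_*=r+\ln(r-1)$. The master equation is
$$
\frac{d^2\Phi}{dr_*^2}+\Big[\omega^2-fV_s-f\sum_{j\ge2}\alpha_jr^{-j}\Big]\Phi=0. \tag{1}
$$
The sign $s$ is $-1$ for odd parity and $+1$ for even parity. With $\Lambda=\ell^2+\ell-2$,
$$
V_-=\frac{\ell(\ell+1)}{r^2}-\frac3{r^3},\qquad
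V_+=\frac{\Lambda^2(\Lambda+2)r^3+3\Lambda^2r^2+9\Lambda r+9}{r^3(\Lambda r+3)^2}. \tag{2}
$$
A QNM behaves as $e^{-i\omega r_*}$ at the horizon and as $e^{i\omega r_*}$ at infinity. We consider modes with ${\rm Re}\,\omega>0$. The coefficients $e_j$ are defined by
$$
\omega=\omega_{\rm Sch}+\sum_j\alpha_je_j+O(\alpha^2). \tag{3}
$$
Until Sec. V C, only one coupling $\alpha=\alpha_j$ is nonzero. It is a constant and may be complex.

Put
$$\lambda=2i\omega,\qquad y(r)=-r-\ln(1-r)=\frac{r^2}2+\frac{r^3}3+\cdots,$$
with a cut along $r\ge1$. On the two sides of the cut, $y=-r_*\pm i\pi$. Equation (1) becomes
$$
\Phi_{yy}=\Big(\frac{\lambda^2}4+fU\Big)\Phi,\qquad U=V_s+\alpha r^{-j},\qquad f\,dy=-dr. \tag{4}
$$
For ${\rm Re}\,\lambda>0$, four solutions are fixed by their decay:
$$
v\sim e^{-\lambda y/2}\ \ (r\to1),\qquad u\sim e^{-\lambda y/2}\ \ (r\to-\infty+i0),\qquad p_\pm\sim e^{\lambda y/2}\ \ (r\to+\infty\pm i0). \tag{5}
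$$
We continue $u$ and $p_+$ through the upper half-plane, $p_-$ through the lower half-plane, and $v$ through both.

By the theory of irregular singular points ([15], Chap. 7), the asymptotic form of $u$ holds for $|\arg(\lambda r)-\pi|<3\pi/2$. That of $p_+$ holds for $|\arg(\lambda r)|<3\pi/2$. Thus $u$ is the outgoing solution, continued in frequency from ${\rm Im}\,\omega>0$. The two sectors overlap, so $W[u,p_+]=\lambda$, where $W[a,b]=ab_y-a_yb$. Define
$$
J=\frac{W[v,p_+]}\lambda,\qquad S_0=\frac{W[p_+,p_-]}\lambda,\qquad S_1=\frac{W[u,v]}\lambda. \tag{6}
$$

For noninteger $\lambda$, let $h\sim e^{\lambda y/2}$ be the ingoing Frobenius solution at $r=1$, and write $p_+=Jh+bv$. On the cut, $p_-=e^{-i\pi\lambda}p_+$. From the upper to the lower side of the cut, $h$ acquires the factor $e^{-i\pi\lambda}$ and $v$ the factor $e^{i\pi\lambda}$. Hence $p_-=Jh+e^{-2\pi i\lambda}bv$, and
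$$S_0=(1-e^{-2\pi i\lambda})\,bJ,\qquad J\,W[u,h]=\lambda(1-bS_1).$$
When $J\neq0$, the QNM condition $W[u,h]=0$ is therefore
$$
F(\lambda,\alpha):=e^{-2\pi i\lambda}-1+\frac{S_0S_1}{J}=0. \tag{7}
$$
We also obtain
$$
p_+-p_-=\frac{S_0}J\,v,\qquad v=Ju+S_1p_+, \tag{8}
$$
which extend to integer $\lambda$ by continuity. The product structure in (7) is the one found by the monodromy and exact WKB methods [7,14]. Writing it with Wronskians allows estimates that are uniform in $j$.

The function $F$ is holomorphic wherever ${\rm Re}\,\lambda>0$ and $J\ne0$. For $\alpha=0$, $J$ has no zeros there. A zero would give the nonnegative self-adjoint operator $-\partial_{r_*}^2+fV_s$ the eigenvalue $-\lambda^2/4\notin[0,\infty)$.

## III. Results for $e_j$ and the radius of convergence

Write $\lambda_n=2i\omega_{\rm Sch}$ and $N={\rm Re}\,\lambda_n$. The high overtones form the known sequence [14,16]
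$$
\lambda_n=m+\frac12+\frac{i\ln3}{2\pi}+o(1),\qquad m\in\mathbb N,\quad m=n+O(1). \tag{9}
$$
The limit $N\to\infty$ is always taken along this sequence.

Define $\rho\in(0,1)$ and $Y$ by
$$
N\rho^2=j(1-\rho),\qquad Y=y(\rho), \tag{10}
$$
and set
$$
\mathcal E_j=\frac{s\,(1-\rho)\,\rho^{-j}e^{\lambda_nY}}{3\sqrt{2\pi(2-\rho)}\;N^{3/2}},\qquad
\theta_j=(-i)^{j-1}\exp\Big[-\frac{(1-i)\,j^{3/2}}{3\sqrt N}\Big]. \tag{11}
$$
Constants implied by $\lesssim$ and $O$ may depend on $\ell$, but not on $j$ or $N$.

**Result 1 (linear coefficients).**

(a) As $j\to\infty$ and $N\to\infty$, with no restriction on their ratio,
$$
e_j=\mathcal E_j\,\big[1-\theta_j+o(1)\big]. \tag{12}
$$

(b) For large $N$, all $j\ge2$ and all $c\in(0,1)$,
$$
|e_j|\lesssim N^{-3/2}\,c^{-j}e^{Ny(c)}. \tag{13}
$$

(c) For a fixed simple mode with ${\rm Re}\,\omega_{\rm Sch}>0$ and $N>1$, one has $e_j=Cj^{\lambda_n-1}[1+o(1)]$ as $j\to\infty$, where
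$$
C=\frac{\pi JS_1e^{-\lambda}}{\Gamma(\lambda+1)\,\partial_\lambda F}\bigg|_{(\lambda_n,0)}\neq0.
\qquad\text{As }N\to\infty,\quad C=\frac{s\,e^{-\lambda_n}}{3\,\Gamma(\lambda_n+1)}\,[1+o(1)]. \tag{14}
$$

The term $\theta_j$ produces an oscillation of period four in $j$, which disappears for $j\gg N^{1/3}$. The two parities have opposite leading coefficients.

To describe finite coupling, let $\Delta(\alpha)=\omega(\alpha)-\omega_{\rm Sch}$, and let $R$ be the radius of convergence of its Taylor series in $\alpha$. Consider the equation
$$
e^{4\pi\Delta}=1+4\pi z\,e^{2iY\Delta}. \tag{15}
$$
Its solution vanishing at $z=0$ is
$$
L_Y(z)=\sum_{m\ge1}\frac{z^m}{m!}\prod_{l=1}^{m-1}(2imY-4\pi l). \tag{16}
$$
This series has radius of convergence $1/K(Y)$, where
$$
K(Y)=2\sqrt{Y^2+4\pi^2}\;\exp\Big[\frac Y{2\pi}\arctan\frac{2\pi}Y\Big]. \tag{17}
$$
Note that $K(Y)\ge K(0)=4\pi$, and that $K(Y)\sim2eY$ for large $Y$.

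**Result 2 (all orders).** Fix $0<\eta<1$. The formulas for $\Delta$ below hold uniformly for $|\alpha|\le(1-\eta)R$.

(a) Let $j\to\infty$. Suppose that either the mode is fixed as in Result 1(c), or $N\to\infty$ with $j/N^{1/3}\to\infty$. Then
$$
R=\frac{1+o(1)}{K(Y)\,|e_j|},\qquad \Delta(\alpha)=[1+o(1)]\,L_Y(\alpha e_j). \tag{18}
$$

(b) Let $j,N\to\infty$ with $j=O(N^{1/3})$. Let $A_*$ be a root of smallest modulus of
$$
P(A)=1+\tfrac43(1-\theta_j)A-\tfrac43\theta_jA^2. \tag{19}
$$
Then
$$
R=\frac{|A_*|\,[1+o(1)]}{3\pi|\mathcal E_j|},\qquad \Delta(\alpha)=\frac1{4\pi}\ln P(3\pi\alpha\mathcal E_j)+o(1). \tag{20}
$$

Every sequence with $j,N\to\infty$ has a subsequence covered by (a) or (b).

## IV. Asymptotic behavior of the mode condition

Throughout this section $\lambda-N$ stays in a bounded set and ${\rm Re}\,\lambda\ge N/2$. Constants may depend on that set.

### A. Paths and error bounds

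For the moment let $\rho\in(0,1)$ be arbitrary. Let $r_\rho$ be the point of the upper half-plane with $|r_\rho|=\rho$ and $|1-r_\rho|=1$. We use three kinds of path.

* For $z=\rho$ or $z=r_\rho$, the path $\gamma(z)$ runs horizontally from $+\infty+i$ to ${\rm Re}\,z+i$, and then straight down to $z$.
* The path $\gamma_0$ is $\gamma(\rho)$ followed by its mirror image in the real axis, ending at $+\infty-i$.
* The path $\gamma_1$ runs horizontally from $-\infty$ to $\rho e^{3\pi i/4}$, clockwise along $|r|=\rho$ to $\rho$, and along the real axis to $1$.

The function ${\rm Re}\,y=-{\rm Re}\,r-\ln|1-r|$ increases along $\gamma(z)$. Along $\gamma_1$ it decreases as far as $r_\rho$ and increases afterwards. On the straight pieces this follows by differentiation. On the arc $r=\rho e^{i\varphi}$, regard ${\rm Re}\,y$ as a function of $\cos\varphi$. It is stationary at $\cos\varphi=\rho/2$, and its second derivative is $2\rho^2/|1-r|^4\ge\rho^2/8$. Thus
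$$
{\rm Re}\,y\ge-\frac{\rho^2}2+\frac{\rho^2}{16}\Big(\cos\varphi-\frac\rho2\Big)^2. \tag{21}
$$

On all these paths ${\rm Im}\,y$ is bounded, $|r|\ge\rho$, and $\int|r|^{-2}|dr|\lesssim1/\rho$. The last bound also holds for $|r+3/\Lambda|^{-2}$, which controls the extra pole of $V_+$. Consequently
$$
\int|r|^{-j}|dr|\lesssim\rho^{1-j},\qquad
\varepsilon:=\frac1N\int|U|\,|dr|\lesssim\frac1{N\rho^2}+\frac{|\alpha|\rho^{1-j}}N. \tag{22}
$$

Write a solution in (5) as $e^{\pm\lambda y/2}w$. It satisfies
$$
w(y)=1\pm\frac1\lambda\int^y\big[1-e^{\mp\lambda(y-y')}\big]fUw\,dy',
$$
where the integral starts at the defining endpoint of the solution. If $\pm{\rm Re}\,y$ increases along the path, the bracket is bounded. Iteration then converges and gives
$$
|w-1|+|w_y|/N\lesssim\varepsilon\,e^{O(\varepsilon)}. \tag{23}
$$
This estimate applies to:

* $p_+$ on $\gamma(\rho)$, and on $\gamma(r_\rho)$ followed by either part of $\gamma_1$;
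* $p_-$ on the mirror images of these paths;
* $u$ on $\gamma_1$ as far as $r_\rho$;
* $v$ on $\gamma_1$ backwards as far as $r_\rho$, and from $1$ to $\rho$ followed by either half of $\gamma_0$.

Evaluating the Wronskian at $r=\rho$ gives $J=1+O(\varepsilon)$ for bounded $\varepsilon$.

Finally, let $a$ and $b$ be two of the solutions (5), with defining endpoints $r_a$ and $r_b$. Equation (4) gives
$$\partial_yW[\partial_\alpha a,b]=-fr^{-j}ab,\qquad \partial_yW[a,\partial_\alpha b]=fr^{-j}ab.$$
The first Wronskian vanishes at $r_a$ and the second at $r_b$, because the normalizations (5) do not depend on $\alpha$. Hence, for every $\alpha$,
$$
\partial_\alpha W[a,b]=\int_{r_a}^{r_b}ab\,r^{-j}\,dr. \tag{24}
$$

### B. The undeformed problem

We recover the limit of [14] in our normalization. Let $\alpha=0$ and $N\to\infty$. Taking $\rho=1/2$ gives $J\to1$.

Put $\xi=\sqrt N\,r$. Locally uniformly for $\xi\ne0$, the variable $\lambda y/2$ tends to $\zeta=\xi^2/4$, and (4) tends to
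$$
\Phi_{\zeta\zeta}=\Big(1+\frac{\nu^2-1/4}{\zeta^2}\Big)\Phi,\qquad \nu=\frac{1-s}2.
$$
Apply (23) with $\rho=T/\sqrt N$, where $T\ge1$ is fixed. The solutions $v,p_+,p_-,u$ and their derivatives agree with their exponentials up to a relative error $O(T^{-2})$. This holds at $\xi=T$, $iT+o(1)$, $-iT+o(1)$ and $Te^{3\pi i/4}$, respectively.

The case $T=1$ shows that the four solutions have locally convergent subsequences. Letting $T\to\infty$ identifies every limit:
$$
v\to\mathcal K(\zeta),\qquad p_\pm\to\mathcal K(\zeta e^{\mp i\pi}),\qquad u\to\mathcal K(\zeta e^{-2\pi i}),
$$
where $\mathcal K(\zeta)=\sqrt{2\zeta/\pi}\,K_\nu(\zeta)$ and $K_\nu$ is the modified Bessel function.

Now use $K_\nu(\zeta e^{i\pi})+K_\nu(\zeta e^{-i\pi})=2\cos(\pi\nu)K_\nu(\zeta)$ and $\cos\pi\nu=s$. In the limit these give $p_--p_+=2isv$ and $v-u=2isp_+$. By (8),
$$
S_0\to-2is,\qquad S_1\to2is,\qquad F(\lambda,0)=e^{-2\pi i\lambda}+3+o(1). \tag{25}
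$$
The error is holomorphic and uniform, so its $\lambda$ derivative also tends to zero. This reproduces (9) and gives $\partial_\lambda F(\lambda_n,0)\to6\pi i$.

### C. Dependence on the coupling

From now on $\rho$ is given by (10). It is the minimum point of $c^{-j}e^{Ny(c)}$ on $0<c<1$. Put
$$
\mu=N\rho^2\ge\min\Big(\frac j2,\frac N4\Big),\qquad \sigma=\frac{1-\rho}{\sqrt{N(2-\rho)}},\qquad M=\sigma\rho^{-j}e^{NY},
$$
and define
$$
E_0=\int_{\gamma_0}e^{\lambda y}r^{-j}dr,\qquad E_1=\int_{\gamma_1}e^{-\lambda y}r^{-j}dr.
$$
Let $\lambda=\lambda_n+\delta$, with $(1+Y)|\delta|$ bounded. Appendix A proves two facts.

First, for large $N$ and all $j\ge2$, the integrals of the absolute values of these two integrands are $O(M)$, and
$$
\rho^{1-j}\lesssim M\sqrt\mu\,e^{-\mu/2}. \tag{26}
$$

Second, as $j,N\to\infty$,
$$
\frac{E_0}\lambda=-6\pi is\,\mathcal E_j\,[e^{Y\delta}+o(1)],\qquad
\frac{E_1}\lambda=-6\pi is\,\mathcal E_j\,[\theta_j+o(1)]. \tag{27}
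$$

Set $A=3\pi\alpha\mathcal E_j$ and keep $A$ bounded. Since $|\mathcal E_j|$ is a constant multiple of $M/N$, Eqs. (22) and (26) give $\varepsilon\to0$. So the deformation is small along the paths, although its effect on $S_0$ and $S_1$ need not be.

To use (24), we rewrite each product of solutions by means of (8):

* On the upper half of $\gamma_0$, $p_+p_-=p_+^2-(S_0/J)\,vp_+$.
* On the lower half of $\gamma_0$, $p_+p_-=p_-^2+(S_0/J)\,vp_-$.
* On $\gamma_1$ before $r_\rho$, $uv=Ju^2+S_1up_+$.
* On $\gamma_1$ after $r_\rho$, $uv=(v^2-S_1vp_+)/J$.

Every factor on the right is covered by (23). The mixed products $vp_\pm$ and $up_+$ are bounded. Therefore
$$
\lambda\,\partial_\alpha S_k=E_k+O(\varepsilon M)+O(|S_k|\rho^{1-j})\quad(k=0,1),\qquad
\lambda\,\partial_\alpha J=O(\rho^{1-j}). \tag{28}
$$
For $J$, the path runs from $1$ to $\rho$ and then backwards along $\gamma(\rho)$.

Grönwall's inequality on the segment from $0$ to $\alpha$ shows that $S_0$ and $S_1$ stay bounded. Integrating (28) gives
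$$
S_0=S_0|_{\alpha=0}-2isAe^{Y\delta}+o(|A|),\qquad
S_1=S_1|_{\alpha=0}-2is\theta_jA+o(|A|),\qquad
J=J|_{\alpha=0}+o(|A|).
$$
Since $F(\lambda_n,0)=0$ exactly, Eq. (25) gives $F(\lambda_n+\delta,0)=3(1-e^{-2\pi i\delta})+o(|\delta|)$. Combining these estimates,
$$
F=3(1-e^{-2\pi i\delta})+4\big[(1+Ae^{Y\delta})(1-\theta_jA)-1\big]+o(|\delta|+|A|). \tag{29}
$$
This holds uniformly for bounded $A$ and $(1+Y)\delta$.

Result 1(a) follows from (29) and $e_j=-\partial_\alpha F/(2i\,\partial_\lambda F)$.

For Result 1(b), take $\alpha=0$ and any $j\ge2$. Then $\varepsilon=O(1)$, and $S_0$, $S_1$, $1/J$ and $1/\partial_\lambda F$ are bounded by Sec. IV B. Equations (26) and (28) give $|e_j|\lesssim M/N$. Now use $\sigma\le N^{-1/2}$ and the minimizing property of $\rho$.

### D. A fixed overtone

Fix a mode as in Result 1(c), and let $j\to\infty$. Then $1-\rho\sim N/j$, the factor $\rho^{-j}$ is bounded, and $Y=\ln j+O(1)$. Take $\delta=O(1/\ln j)$ and $\alpha=O(j^{1-N})$, so that $\alpha\to0$.

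Here $\varepsilon=O(1)$, so (23) gives bounded factors $w$. They change by $O(|\alpha|)$ when the coupling is switched on, by Cauchy's estimate in $\alpha$. Equation (24) gives $\partial_\alpha J=O(1)$, so $J$ stays away from zero. It also gives $\partial_\alpha S_1=O(1)$, because $e^{-\lambda y}$ is bounded on $\gamma_1$.

On the vertical part of $\gamma_0$, put $r=1-x/j$. At fixed $x$ we have $p_\pm e^{-\lambda y/2}\to J$, because $v/h\to0$ at the horizon. After extracting $j^{\lambda-1}$, the integrands $p_\pm^2r^{-j}$ are dominated by a multiple of $|x|^{-{\rm Re}\,\lambda}$. This is integrable because $N>1$. The horizontal parts contribute $O(1)$, and the mixed products are handled as in Sec. IV C.

Hankel's formula $\int_{N-i\infty}^{N+i\infty}e^xx^{-\lambda}dx=2\pi i/\Gamma(\lambda)$ now gives
$$
\partial_\alpha S_0=-\frac{2\pi iJ^2e^{-\lambda}}{\Gamma(\lambda+1)}\,j^{\lambda-1}[1+o(1)].
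$$
This yields the first formula in (14), and (25) yields the second. The constant $C$ is nonzero because $S_0S_1/J=1-e^{-2\pi i\lambda_n}\ne0$. Integrating in $\alpha$, we also obtain
$$
F=\partial_\lambda F(\lambda_n,0)\,\big(\delta-2i\alpha e_j\,e^{Y\delta}\big)+o(|\delta|+|\alpha e_j|). \tag{30}
$$

### E. Summation and radius of convergence

We first check (16) and (17). With $q=e^{4\pi\Delta}-1$, Eq. (15) reads $q=4\pi z(1+q)^{iY/2\pi}$. Lagrange inversion applied to $\ln(1+q)$ gives (16).

For $Y>0$, use Stirling's formula and treat the logarithm of the product as a Riemann sum. The modulus of the $m$th coefficient is then comparable to $m^{-3/2}K^m$, where
$$
\ln K=1+\int_0^1\ln|2iY-4\pi x|\,dx .
$$
This integral gives (17). For $Y=0$, the series is $(4\pi)^{-1}\ln(1+4\pi z)$.

Consider Result 2(a), and put $z=\alpha e_j$ and $\delta=2i\Delta$. It suffices to treat subsequences with $Y\to Y_\infty\in[0,\infty]$. Rescale $\hat z=(1+Y)z$ and $\hat\Delta=(1+Y)\Delta$.

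We use (29) with $\theta_j\to0$, or (30) for a fixed mode. The function $(1+Y)F$ converges locally uniformly on $\mathbb C^2$ to a nowhere vanishing multiple of $\hat z-g(\hat\Delta)$, with $g$ entire.

* For finite $Y_\infty$, the equation $\hat z=g(\hat\Delta)$ is the rescaled form of (15).
* For $Y_\infty=\infty$, $g(\hat\Delta)=\hat\Delta e^{-2i\hat\Delta}$. Its inverse is the Lambert series $\sum_m(2im)^{m-1}\hat z^m/m!$. The moduli of its coefficients are comparable to $m^{-3/2}(2e)^m$.

In both cases the inverse series has radius $\hat R=\lim(1+Y)/K(Y)$.

Suppose the limiting root continues as a simple root along a compact path in the $\hat z$ plane. By Rouché's theorem, the exact root then continues along the same path for large $j$, and converges to it. The same is true on closed discs.

*Lower bound on $R$.* For $|\hat z|<\hat R$ the limiting root is simple, because differentiating $g(\hat\Delta(\hat z))=\hat z$ shows that $g'\neq0$. The exact root is therefore holomorphic on every smaller closed disc for large $j$, and converges uniformly there. The limit vanishes only at $\hat z=0$, where its zero is simple. This gives the relative error in (18).

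*Upper bound on $R$.* The limiting series has a singular point $\hat z_0$ with $|\hat z_0|=\hat R$. For $Y_\infty=0$ it is a logarithmic branch point. For $Y_\infty>0$, the factor $m^{-3/2}$ makes the series continuous on the closed disc. The inverse function theorem then forces $g'=0$ at $\hat\Delta(\hat z_0)$, so $\hat z_0$ is an algebraic branch point.

In either case, move radially to a point near $\hat z_0$ and circle $\hat z_0$ once. The limiting root stays simple and returns with a different value. The exact root does the same for large $j$. It therefore cannot be holomorphic on any fixed disc of radius larger than $\hat R$. This proves Result 2(a).

For Result 2(b), we have $Y\to0$ and may assume that $\theta_j$ converges. Equation (29) then tends to $e^{4\pi\Delta}=P(A)$. The root $(4\pi)^{-1}\ln P(A)$ is simple wherever $P\neq0$, and every zero of $P$ is a logarithmic branch point. The same two arguments give (20). ∎

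## V. Applications

### A. Range of the power law

Put $d=1-\rho$ and let $N\to\infty$. Equations (11) and (14), together with Stirling's formula, give
$$
\Big|\frac{\mathcal E_j}{Cj^{\lambda_n-1}}\Big|=\frac{\rho^2e^{N\Theta}}{\sqrt{2-\rho}}\,[1+o(1)],\qquad
\Theta=-\rho-\Big(\frac1d+d\Big)\ln\rho=\frac32d+O(d^2).
$$
All Taylor coefficients of $\Theta$ in $d$ are nonnegative, so $\Theta\ge3d/2$. Also $\rho^2e^\Theta\ge1/e$. Moreover $d$ is comparable to $\min(1,N/j)$, and $d\sim N/j$ for $j\gg N$.

It follows that if $j/N^{1/3}\to\infty$ and $j/N^2\to c\in[0,\infty]$, then
$$
\Big|\frac{e_j}{Cj^{\lambda_n-1}}\Big|\longrightarrow e^{3/(2c)}. \tag{31}
$$
In this range the power law of [4,5] is asymptotically correct exactly when $j\gg N^2$. For $j\ll N^2$ it underestimates $|e_j|$ by a diverging factor.

As an illustration, substitute $\lambda_{10}=10.243+0.306i$, the odd-parity value for $\ell=2$, into (11). The last column is taken from Table I of [5].

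| $j$ | $\lvert\mathcal E_j\rvert$ | $\lvert e_j\rvert$ from [5] |
|---|---|---|
| 10 | $5.6$ | $12.1$ |
| 100 | $1.9\times10^7$ | $3.2\times10^7$ |

The tabulated real parts are negative, as (11) predicts. Between the two rows the data grow by a factor $2.6\times10^6$. Equation (11) gives $3.4\times10^6$, and the power law gives $1.8\times10^9$. The value $n=10$ is too small for closer agreement to be expected.

### B. Validity of the linear approximation

In the regime of Result 2(a), the series in $\alpha$ diverges once $|\alpha e_j|$ exceeds $[1+o(1)]/K(Y)$. This threshold is asymptotically at most $1/4\pi$. The criterion $|\alpha e_j|\ll|\omega_{\rm Sch}|\simeq N/2$ of [5] therefore admits couplings for which the series diverges. The correct condition is
$$
|\alpha e_j|\,K(Y)\ll1. \tag{32}
$$
The coefficient of $\alpha^2$ is $(2iY-2\pi)e_j^2\,[1+o(1)]$.

For $N^{1/3}\ll j\ll N$ we have $Y\to0$, and inside the disc of convergence
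$$
\omega=\omega_{\rm Sch}+\frac1{4\pi}\ln(1+4\pi\alpha e_j)+o(1). \tag{33}
$$
For $j\gg N$, the radius becomes $R\sim1/[2e|e_j|\ln(j/N)]$. In this limit the deformation acts as a bump at tortoise distance about $\ln(j/N)$. The factor $e^{2iY\Delta}$ in (15) is then the round-trip factor familiar from distant bumps [8,9]. Equation (15) interpolates between the two behaviors.

### C. Deformations with infinitely many terms

Let $a=\limsup_j|\alpha_j|^{1/j}$ lie in $(0,1)$. The series in (1) then converges for $|r|>a$. Write $\delta\omega_n=\sum_j\alpha_je_j$ for the linear shift.

**Result 3.** The sum converges absolutely for large $N$, and
$$
\limsup_{N\to\infty}|\delta\omega_n|^{1/N}\le e^{y(a)}=\frac{e^{-a}}{1-a}. \tag{34}
$$
Equality holds if $\alpha_j\ge0$ for all large $j$. If $\alpha_j\sim\epsilon j^\beta a^j$ with $\epsilon\ne0$ and $\beta$ real, then
$$
\delta\omega_n=\frac{s\,\epsilon a}{3N}\Big(\frac{a^2N}{1-a}\Big)^\beta e^{\lambda_ny(a)}\,[1+o(1)]. \tag{35}
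$$

The proof is in Appendix B. It needs estimates uniform in $j$, because the dominant terms have $j\simeq a^2N/(1-a)$. These terms lie outside the range of both the fixed-$n$ and the fixed-$j$ expansions.

For a fixed $j$, Eq. (13) with $c=N^{-1/2}$ gives $|e_j|=O(N^{(j-3)/2})$. A finite sum of powers therefore produces at most polynomial growth.

A pole inside the horizon produces exponential growth. For example, the deformation $\epsilon a^2f/[r(r-a)]$ has $\alpha_j=\epsilon a^j$. As $\epsilon\to0$, its linear shift reaches order one already at $N\sim\ln(1/|\epsilon|)/y(a)$.

## VI. Summary and Discussion

We obtained $e_j$ for large $j$ and large $n$ in any proportion, together with the sum of the perturbation series and its radius of convergence. The power law of [4,5] is the part $j\gg n^2$ of this picture. The validity of the linear approximation is governed by (32), and not by the size of the frequency.

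The dominant contribution comes from a saddle at $r=\rho$ inside the horizon. The saddle approaches the horizon for $j\gg n$ and the singularity for $j\ll n$. This refines the statement that overtones probe the near-horizon region [3,5]. It reflects analytic continuation of the exterior potential and involves no signal from the interior.

The results have several limits:

* They hold at fixed $\ell$ for frequency-independent couplings, and we have not given rates for the $o(1)$ terms.
* For bounded $j$ we obtain only the bound (13).
* When $j\equiv1\pmod4$ and $j\ll N^{1/3}$, the two leading terms in (12) cancel. That equation then gives only $e_j=o(|\mathcal E_j|)$.
* Result 3 concerns the linear shift only.

Extensions to growing $\ell$ and to rotating black holes remain to be worked out.

## Appendix A: Saddle-point estimates

Write $d=1-\rho$, and take $N$ large.

**The integral $E_0$.** On the vertical part of $\gamma_0$, put $r=\rho+i\sigma x$. Then
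$$
\frac{e^{\lambda y}r^{-j}}{e^{\lambda Y}\rho^{-j}}=e^{-i\lambda\sigma x}\Big(1-\frac{i\sigma x}d\Big)^{-\lambda}\Big(1+\frac{i\sigma x}\rho\Big)^{-j}. \tag{A1}
$$
Since $\sigma^2/d^2\ge1/(2N)$, the modulus of (A1) is at most a constant times
$$(1+x^2/2N)^{-{\rm Re}\,\lambda/2}\le(1+x^2/8)^{-1}.$$

On the horizontal parts, $|r|\ge1$ and $|1-r|\ge1$. They contribute $O(e^{-\rho\,{\rm Re}\,\lambda}/N)$. Relative to $\sigma\rho^{-j}|e^{\lambda Y}|$, this is $O(N^{-1/2})$. The absolute integral is thus $O(M)$ when $Y|\delta|$ is bounded.

For $\lambda=N$, the term linear in $x$ in the logarithm of (A1) vanishes by (10). The quadratic term is $-x^2/2$, because $\sigma^{-2}=N/d^2+j/\rho^2$. At fixed $x$ the remainder is $O(N^{-1/2}+j^{-1/2})$. A bounded value of $\lambda-N$ adds $O(N^{-1/2})$.

The path runs downwards, so dominated convergence gives, as $j,N\to\infty$,
$$
E_0=-i\sqrt{2\pi}\,\sigma\rho^{-j}e^{\lambda Y}[1+o(1)].
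$$
This is the first formula in (27).

**Equation (26).** Use $1/d=e^{Y+\rho}$ and $Y\ge\rho^2/2$. Then
$$
\frac{\rho^{1-j}}M=\frac{\sqrt{\mu(2-\rho)}}{d}\,e^{-NY}\lesssim\sqrt\mu\,e^{-(N-1)Y}\lesssim\sqrt\mu\,e^{-\mu/2}.
$$

**The integral $E_1$.** By (21), the absolute integral over the arc is at most a constant times
$$
\rho^{1-j}e^{\mu/2}\int_0^\pi e^{-\mu(\cos\varphi-\rho/2)^2/32}d\varphi\lesssim\frac{\rho^{1-j}e^{\mu/2}}{\sqrt\mu}.
$$
On the two straight pieces, ${\rm Re}\,y\ge-\rho^2/2+\rho^2/32$. By (22), they contribute $O(\rho^{1-j}e^{\mu/2-\mu/64})$. Dividing the total by $M$ gives the bound
$$
\frac1d\,e^{-N(Y-\rho^2/2)}\lesssim e^{-(N-1)(Y-\rho^2/2)}\le e^{-(N-1)\rho^3/3}.
$$
So the absolute integral is $O(M)$.

If $j/N^{1/3}\to\infty$, then $N\rho^3\to\infty$. Both $E_1/M$ and $\theta_j$ tend to zero, and the second formula in (27) follows.

It remains to treat $j\to\infty$ with $j=O(N^{1/3})$. Put $\tau=j^{3/2}/(3\sqrt N)$. Then
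$$Y\to0,\qquad N\rho^3/3=\tau+o(1),\qquad N\rho^4\to0,\qquad j-\mu=O(1).$$
On the arc, set $\varphi=\pi/2+x/\sqrt\mu$. At fixed $x$,
$$
-\lambda y-i(j-1)\varphi=\frac\mu2+i\tau-\frac{i\pi(j-1)}2-x^2+o(1).
$$
Equation (21) supplies a Gaussian majorant, and the straight pieces are negligible. Hence
$$
E_1=(-i)^j\sqrt{\pi/N}\,\rho^{-j}e^{\mu/2+i\tau}[1+o(1)].
$$
In the same regime,
$$
E_0=-i\sqrt{\pi/N}\,\rho^{-j}e^{\mu/2+\tau}[1+o(1)].
$$
The ratio is $\theta_j[1+o(1)]$. Every sequence has a subsequence in one of the two regimes, so (27) holds in general.

## Appendix B: Summation over $j$

For every $c\in(a,1)$, Eq. (13) gives
$$\sum_j|\alpha_je_j|\lesssim N^{-3/2}e^{Ny(c)}\sum_j|\alpha_j|c^{-j}<\infty.$$
Letting $c$ decrease to $a$ proves (34).

Put $t=j/N$ and $\Psi(t)=\min_c[y(c)-t\ln c]$. The minimum is attained at $c=\rho$, and
$$\Psi'=-\ln\rho,\qquad \Psi''=-N\sigma^2/\rho^2<0.$$
Thus $t\ln a+\Psi(t)$ is strictly concave. Its maximum is $y(a)$, attained at $t_a=a^2/(1-a)$.

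Fix a small $\eta>0$. For any $a'>a$, the sequence $|\alpha_j|/a'^j$ is bounded. Choose $a'$ close to $a$, and use (13) and concavity. The terms with $|t-t_a|>\eta$ then sum to $O(e^{N[y(a)-\kappa]})$ for some $\kappa>0$.

In the window $|t-t_a|\le\eta$, Eq. (12) holds uniformly with $\theta_j\to0$. The phase of $se_j$ is $Y\,{\rm Im}\,\lambda_n+o(1)$, which varies by $O(\eta)+o(1)$ across the window.

If the $\alpha_j$ are nonnegative, the modulus of the sum over the window is therefore at least half that of its largest term. Choose a sequence of $j$ with $\alpha_j^{1/j}\to a$, and overtones with $N=j/t_a+O(1)$. The corresponding term has modulus $e^{N[y(a)+o(1)]}$. This proves equality in (34).

If $\alpha_j\sim\epsilon j^\beta a^j$, the terms in the window form a Gaussian sum centered at $j=t_aN$. Its variance is $a^2/\sigma^2$, with $\sigma$ evaluated at $\rho=a$. The central term is asymptotic to
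$$
\epsilon\,(t_aN)^\beta\,\frac{s\sqrt{2\pi}\,\sigma}{6\pi N}\,e^{\lambda_ny(a)}.
$$
Multiplying by the Gaussian factor $\sqrt{2\pi}\,a/\sigma$ gives (35). ∎
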